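\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\slope}{slope}

\title{Convexity and Triangles of Unit Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $n$ points in strictly convex position in the plane span $O(n^{2-\delta})$ triangles of unit area, where $\delta>0$ is an absolute constant. The existence of a subquadratic bound was left open by Dumitrescu, Sharir and T\'oth. The estimate persists when the three vertices are drawn from three unrelated convex polygons, and fails if just one of the polygons is replaced by a line.

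The proof uses the ordering of the vertices to show that nearly quadratically many triangles of equal area would give rise to a family of such triangles parametrised by a commutative algebraic group. We then show that in every such family one of the vertices moves along a line.

As an application, the vertices of a convex $n$-gon determine $\Omega(n^{1+\delta})$ distinct triangle areas.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^2$. In 1967 Oppenheim asked how many of the triangles spanned by $P$ can have the same non-zero area. Writing $\omega((x,y),(x',y')):=xy'-yx'$, twice the signed area of the triangle $pqr$ is
\[ [p,q,r]:=\omega(p,q)+\omega(q,r)+\omega(r,p). \]
After a dilation, the question concerns the following quantity.

\begin{define}
Let $P_1,P_2,P_3\subset\R^2$ be finite. We call $(p,q,r)\in P_1\times P_2\times P_3$ a \emph{unit triple} if $[p,q,r]=1$, and denote the number of unit triples by $U(P_1,P_2,P_3)$.
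\end{define}

Erd\H{o}s and Purdy \cite{EP} found sets spanning $\Omega(n^2\log\log n)$ triangles of unit area and proved the upper bound $O(n^{5/2})$. After improvements in \cite{PS,DST,AS}, Raz and Sharir \cite{RS} obtained $O(n^{20/9})$. A better bound, still superquadratic, holds for Cartesian products of convex sequences \cite{RSS}.

This paper is about sets in \emph{convex position}, by which we always mean that every point is a vertex of the convex hull. Such a set has at most two points on a line. Hence if $P_1,P_2,P_3$ are each in convex position and have at most $n$ points, then trivially
\begin{equation}\label{eq:trivial} U(P_1,P_2,P_3)\leq 2n^2. \end{equation}
Dumitrescu, Sharir and T\'oth \cite[Section 2.1]{DST} constructed convex $n$-gons with $\Omega(n\log n)$ triangles of unit area, and left open whether any subquadratic upper bound holds. To our knowledge, the order of magnitude in \eqref{eq:trivial} has not been improved since.

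\begin{notation}
The statements $X\ll Y$, $Y\gg X$ and $X=O(Y)$ all mean that $|X|\leq CY$ for a constant $C$. In counting estimates the constant is absolute unless a subscript indicates otherwise.
\end{notation}

Our main result saves a power of $n$.

\begin{thm}\label{thm:main}
There is an absolute constant $\delta>0$ such that if each of $P_1,P_2,P_3\subset\R^2$ is in convex position and has at most $n$ points, then
\[ U(P_1,P_2,P_3)\ll n^{2-\delta}. \]
\end{thm}

Taking the three sets equal answers the question from \cite{DST}.

\begin{cor}\label{cor:polygon}
The vertices of a convex $n$-gon span $O(n^{2-\delta})$ triangles of any given area, and determine $\gg n^{1+\delta}$ distinct triangle areas.
\end{cor}

For comparison, the least number of distinct areas determined by $n$ non-collinear points is $\lfloor (n-1)/2\rfloor$, by a theorem of Pinchasi \cite{Pin}. Our proof uses a compactness argument and gives no numerical value of $\delta$. We do not determine the exact order of growth.

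Two examples show that Theorem \ref{thm:main} is sensitive to its hypotheses. If $s+t+u=0$, then
\[ \left[\left(0,\tfrac s2\right),\left(\tfrac1t,-\tfrac t2\right),\left(-\tfrac1u,-\tfrac u2\right)\right]=1
\qquad\text{and}\qquad [(s,s^3),(t,t^3),(u,u^3)]=0. \]
Let $t,u$ run over the positive integers up to $n/2$. The first identity gives $\gg n^2$ unit triples with two of the sets in convex position and the third on a line. The second gives $\gg n^2$ triples of area zero with all three sets in convex position. The algebraic part of our proof shows that the features of these examples cannot be combined.

\begin{thm}\label{thm:rigid}
Let $G$ be a connected commutative algebraic group over $\C$, and let $f_1,f_2,f_3\colon G\dashrightarrow\C^2$ be rational maps satisfying
\begin{equation}\label{eq:fe} [f_1(a),f_2(b),f_3(c)]=1\qquad\text{for } a+b+c=0. \end{equation}
Then the image of one of the $f_i$ is contained in a line.
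\end{thm}

Related functional equations with right-hand side zero have been studied by Braden and Byatt-Smith \cite{BBS}.

The principle that an algebraic relation with very many solutions comes from a group is due to Elekes and Szab\'o \cite{ES}. We use the ultraproduct language in which it was developed by Hrushovski \cite{Hr} and by Bays and Breuillard \cite{BB}. Raz and Sharir \cite{RS} used the same principle to find $\gg n^2$ unit triples on any three lines. However, the theorems of \cite{ES,BB} require every proper subvariety to contain very few of the points, which a convex polygon need not satisfy. Moreover, two vertices of a unit triple do not determine the third algebraically. For the analogous problem on collinear triples in arbitrary point sets, see the recent preprint \cite{CT}.

We overcome both difficulties by finding many solutions which are close to each other in the ordering of the polygons. This is the \emph{lucky pairs} technique, which goes back to Garaev \cite{Ga} and to Solymosi and Tardos \cite{ST}. We use it in the form given by Bradshaw, Hanson and Rudnev \cite{BHR}, where the solutions of an equation are shown to occupy few cells of a grid. Proximity was also used by Solymosi and Zahl \cite{SZ} to improve the Elekes--Szab\'o exponent on the real line. Here it is what produces the group and makes it commutative.

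\subsection{Organisation of this paper}
Section \ref{sec:prelim} fixes conventions and records two algebraic lemmas. In Section \ref{sec:methods} we count occupied cells and prove Proposition \ref{prop:group}, which constructs the group. Theorems \ref{thm:rigid} and \ref{thm:main} are proved in Sections \ref{sec:rigid} and \ref{sec:main}. Section \ref{sec:app} deduces Corollary \ref{cor:polygon} and extends it to unions of convex polygons.

\section{Preliminaries and Notation}\label{sec:prelim}

The bracket is invariant under cyclic permutations of its arguments and under affine maps of determinant one. We have
\begin{equation}\label{eq:bracket} [p,q,r]=\omega(p-r,q-r)=\omega(p,q-r)+\omega(q,r), \end{equation}
and if $p_i=(x_i,y_i)$, then
\begin{align}
[p_1,p_2,p_3]&=y_1(x_3-x_2)+y_2(x_1-x_3)+y_3(x_2-x_1)\label{eq:coord}\\
&=x_3(y_1-y_2)+y_3(x_2-x_1)+x_1y_2-x_2y_1.\label{eq:coord2}
\end{align}
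For $p\neq q$, the set $L(p,q):=\{r:[p,q,r]=1\}$ is a line parallel to $p-q$.

We will argue by contradiction, along a sequence of examples with $n\to\infty$. Fix a non-principal ultrafilter on the terms of the sequence, and interpret $o(1)$ along it. The corresponding ultrapower $\F$ of $\C$ is an algebraically closed field. We identify a sequence of finite subsets of $\C^d$ with its ultraproduct in $\F^d$. All the sets we count are of this kind, and the class is closed under intersection with varieties defined over $\F$.

Call such a set \emph{large} if it has at least $n^{2-o(1)}$ elements. Call it \emph{pure} if it is large and all its large subsets have the same Zariski closure in $\F^d$. By the descending chain condition, every large set has a pure subset. The closure of a pure set is irreducible, because if a union of two sets is large then so is one of them.

The next lemma is a version of the algebraic Zarankiewicz bounds used in \cite{ES,BB}.

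\begin{lem}\label{lem:indep}
Let $E\subset A\times B\times C$ be pure, where $|A|,|B|,|C|\leq n^{1+o(1)}$, and suppose that any two entries of a member of $E$ determine the third. Then the three entries of a generic point of the closure of $E$ are pairwise algebraically independent over $\F$.
\end{lem}

\begin{proof}
Let $V_1,V_2$ be the closures of the first two projections of $E$. By symmetry it suffices to show that a polynomial $\Phi(a,b)$ vanishing on $E$ vanishes on $V_1\times V_2$. Suppose it does not.

Call $a$ popular if it occurs in at least $|E|/(2|A|)$ members of $E$. At least half of the members have a popular first entry. The points $b$ for which $\Phi(\cdot,b)$ vanishes on $V_1$ form a proper closed subset of $V_2$, so by purity the members involving them do not form a large set. Hence some other $b$ occurs together with $n^{1-o(1)}$ distinct popular elements $a$. These lie in the proper closed subset of $V_1$ defined by $\Phi(\cdot,b)=0$, and yet they occur in $n^{2-o(1)}$ members of $E$. This contradicts purity.
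\end{proof}

We call a rational map to the plane \emph{curved} if its image is not contained in a line.

\begin{lem}\label{lem:section}
Let $G$ be a connected algebraic group and let $f,e\colon G\dashrightarrow\C^2$ be rational, with $e\neq0$. If the lines $f(a)+\C e(a)$ are not all the same, then $f+he$ is curved for some $h\in\C(G)$.
\end{lem}

\begin{proof}
Suppose $\ell(f+he)=\kappa$ for a non-zero linear form $\ell$ and a constant $\kappa$. Since the lines vary, $\ell(e)\neq0$. Thus $h=(\kappa-\ell(f))/\ell(e)$ is a quotient of two elements of a fixed finite-dimensional space. The non-zero quotients have bounded order along any fixed prime divisor, so it suffices to take $h$ of larger order.
\end{proof}

\section{Methods}\label{sec:methods}

Throughout this section, $P_1,P_2,P_3$ are in convex position and have at most $n$ points each. List each of them in cyclic order. For an integer $1\leq S\leq n$, cut each list into \emph{$S$-blocks} of $S$ consecutive points, the last block possibly being shorter. An \emph{$S$-cell} is a product $I_1\times I_2\times I_3$ of $S$-blocks $I_i\subset P_i$. It is \emph{occupied} if it contains a unit triple.

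The following lemma plays the role of the count of cells met by a hyperplane in \cite{BHR}.

\begin{lem}\label{lem:cells}
The number of occupied $S$-cells is $O(n^2/S^2)$.
\end{lem}

\begin{proof}
Put $B=\lceil n/S\rceil$ and let $\ell$ be a non-constant affine function on $\R^2$. By the \emph{range} of $\ell$ on a block we mean the interval between its least and greatest values there. The values of $\ell$ along $P_i$ split into $O(1)$ strictly monotone runs. This has three consequences.
\begin{enumerate}
\item The function $\ell$ is monotone on all but $O(1)$ blocks.
\item Each real number is in the range of $\ell$ on only $O(1)$ blocks.
\item There are $O(B)$ pairs of blocks on which the ranges of $\ell$ intersect.
\end{enumerate}
The last statement follows from the second, since of two intersecting intervals one contains an endpoint of the other.

Call a cell \emph{regular} if, whenever two of the variables are fixed in their blocks, $[p,q,r]$ is monotone in the third along its block. We first show that only $O(B^2)$ cells are not regular. By symmetry, consider those where monotonicity fails in $p\in I_1$.

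At most two blocks $I_1$ have edges turning through a total angle of $\pi$ or more, and these account for $O(B^2)$ cells. For any other block, let $e,e'$ be its first and last edge vectors. By \eqref{eq:bracket}, monotonicity fails for $q,r$ exactly when $\omega(e,q-r)$ and $\omega(e',q-r)$ have strictly opposite signs. Given $I_1$, by (3) there are $O(B)$ pairs $I_2,I_3$ on which the ranges of $\omega(e,\cdot)$, or those of $\omega(e',\cdot)$, intersect. For the remaining pairs both signs are constant on $I_2\times I_3$, so monotonicity already fails when $q,r$ are the first points of $I_2,I_3$. By (1), this happens for $O(1)$ blocks $I_1$ for each pair $I_2,I_3$.

On a regular cell, the minimum and maximum of the bracket are attained at corners, that is, at triples of endpoints of the blocks. If the cell is occupied, then $1$ lies between the values at two corners which differ in one coordinate only. There are $O(B^2)$ choices for the two common coordinates, and these are distinct points of the plane. By (2), each choice allows $O(1)$ blocks in the remaining coordinate.
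\end{proof}

We will apply the next definition twice, once with lines and once with small clusters of points as the elements.

\begin{define}[Ordered systems]\label{def:system}
An \emph{ordered system} consists of sets $A_1,A_2,A_3\subset\C^d$ with $d\geq2$ fixed, maps $\iota_i\colon A_i\to P_i$ whose fibres have size at most $n^{o(1)}$, and a large set $\cF\subset A_1\times A_2\times A_3$, subject to two conditions.
\begin{enumerate}
\item For every $(a,b,c)\in\cF$, the triple $(\iota_1(a),\iota_2(b),\iota_3(c))$ is a unit triple.
\item On $\cF$, each entry is given by a fixed rational map of the other two, whose denominators do not vanish on $\cF$.
\end{enumerate}
Let $\pi\colon\C^d\to\C^2$ be the projection to the first two coordinates. We say that $A_i$ is \emph{pointed} if $\iota_i$ is the restriction of $\pi$.
\end{define}

\begin{prop}\label{prop:group}
Given an ordered system, there are a connected commutative algebraic group $G$ over $\C$ and rational maps $F_1,F_2,F_3\colon G\dashrightarrow\C^d$ with the following properties.
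\begin{enumerate}
\item For $g_1+g_2+g_3=0$, the triple $(F_1(g_1),F_2(g_2),F_3(g_3))$ satisfies every polynomial equation over $\mathbb Q$ which holds on $\cF$.
\item If $A_i$ is pointed, then $\pi\circ F_i$ is curved.
\end{enumerate}
\end{prop}

The group is a birational version of the centre of a loop, for which see \cite{Br}. To make it algebraic we use the Weil--Hrushovski theorem \cite[Theorem 4.13]{Po}: \emph{a group definable in an algebraically closed field is definably isomorphic to an algebraic group over that field.}

\begin{proof}
We may assume that $\cF$ is pure. Let $W$ be its closure and $V_1,V_2,V_3$ the closures of its projections. By Lemma \ref{lem:indep} and condition (2), each projection $W\to V_i\times V_j$ is birational.

\smallskip
\emph{Step 1: the group.} Call a triple $(\sigma,\tau,\rho)$ of birational self-maps of $V_1,V_2,V_3$, defined over $\F$, a \emph{symmetry} if it takes a generic point of $W$ into $W$. Symmetries form a group, in which any two components determine the third. Let $Z$ be the group of those $\sigma$ for which there are symmetries
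\[ (\sigma,\tau^{-1},1)\qquad\text{and}\qquad(\sigma,1,\rho^{-1}). \]
For $\sigma,\sigma'\in Z$, the commutator of $(\sigma,\tau^{-1},1)$ and $(\sigma',1,\rho'^{-1})$ has two trivial components, so it is trivial. Thus $Z$ is commutative. Write it additively, and let it act on $V_1,V_2,V_3$ through $\sigma,\tau,\rho$. Then $(g_1,g_2,g_3)\in Z^3$ acts as a symmetry whenever $g_1+g_2+g_3=0$.

For $y$ in a dense open subset of $V_2$, the fibre of $W$ over $y$ defines a birational map $\varphi_y\colon V_1\dashrightarrow V_3$. If $(\sigma,\tau,1)$ is a symmetry, then $\sigma=\varphi_{\tau y}^{-1}\circ\varphi_y$ for general $y$. The same reasoning applies in the other coordinates, so all the maps by which $Z$ acts belong to fixed constructible families. Equality of such maps, composition, and being a symmetry are constructible conditions on the parameters. Therefore $Z$ and its actions are definable in $\F$, and we may regard $Z$ as an algebraic group. Let $G$ be its identity component. In characteristic zero a definable map is rational on a dense open set, so the actions of $G$ are given by rational maps $G\times V_i\dashrightarrow V_i$.

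Take a generic point $(v_1,v_2,v_3)$ of $W$ over $\F$ and put $F_i(g):=gv_i$. These maps have property (1).

\smallskip
\emph{Step 2: many solutions in one cell.} Put $m=2[Z:G]+1$. Choose $1\leq K,M\leq n^{o(1)}$ such that $|\cF|\geq n^2/K$ and the fibres of the $\iota_i$ have size at most $M$. Let $S=\lceil K^2M^4\log n\rceil$, and assign the members of $\cF$ to $S$-cells by means of the $\iota_i$. Each block carries at most $SM$ elements of $A_i$, so each cell carries at most $(SM)^2$ members of $\cF$. By Lemma \ref{lem:cells}, there are $n^{2-o(1)}$ cells carrying $\gg S^2/K$ members each.

Fix such a cell. By Cauchy--Schwarz, it contains $\gg S^3/(K^2M)$ pairs of members $(a,b,c^*)$, $(a^*,b,c)$ with a common second entry. Some choice of $(a^*,c^*)$ therefore occurs with $\gg S/(K^2M^3)$ values of $b$. For this choice, each of $a,b,c$ determines the other two. Selecting greedily, we retain $\gg S/(K^2M^4)\geq\log n$ of the pairs with distinct images under each $\iota_i$. In particular the cell contains members
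\begin{equation}\label{eq:fan} (a_j,b_j,c^*),\quad(a^*,b_j,c_j),\qquad 1\leq j\leq m, \end{equation}
such that the points $\iota_1(a_j)$ are distinct, as are the points $\iota_2(b_j)$ and the points $\iota_3(c_j)$.

Choose one such configuration in each of these cells, and record it as
\[ \mathbf a=(a^*,a_1,\dots,a_m),\qquad \mathbf b=(b_1,\dots,b_m),\qquad \mathbf c=(c^*,c_1,\dots,c_m). \]
Each of these tuples lies over a single block, so it takes at most $n^{1+o(1)}$ values. Any two of them determine the third. Pass to a pure set of configurations, and from now on let $(\mathbf a,\mathbf b,\mathbf c)$ be a generic point of its closure.

By Lemma \ref{lem:indep}, the tuples $\mathbf a,\mathbf b,\mathbf c$ are pairwise independent. Each triple in \eqref{eq:fan} is a generic point of $W$, because the corresponding members of $\cF$ lie in distinct cells and so form a large subset of $\cF$. Finally, if $A_1$ is pointed, then no three of the points $\pi(a_j)$ are collinear, since this is an open condition which holds for all the chosen configurations. The same applies to $A_2$ and $A_3$.

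\smallskip
\emph{Step 3: nearby solutions give symmetries.} Compare $(a_1,b_1,c^*)$ with $(a_j,b_j,c^*)$. We have $a_j\in\F(b_j,c^*)\subset\F(a_1,b_1,b_j)$. The fields $\F(\mathbf a)$ and $\F(\mathbf b)$ are linearly disjoint over $\F$, so in fact $a_j\in\F(a_1)$. By symmetry $\F(a_j)=\F(a_1)$ and $\F(b_j)=\F(b_1)$. Hence there is a symmetry with trivial third component which sends $a_1$ to $a_j$ and $b_1$ to $b_j$.

The same argument, applied to the two triples in \eqref{eq:fan}, gives a symmetry with trivial second component which sends $a_j$ to $a^*$. Composing two of these, we obtain one which sends $a_1$ to $a_j$. A birational map is determined by its value at a generic point. Consequently there is $g_j\in Z$ with
\[ a_j=g_ja_1,\qquad b_j=(-g_j)b_1,\qquad c_j=g_jc_1. \]
The last equation follows by applying the symmetry $(0,-g_j,g_j)$ to $(a^*,b_1,c_1)$.

By the choice of $m$, three of the $g_j$ lie in the same coset of $G$. Write them as $h,h+h',h+h''$ with $h',h''\in G$. Suppose that $A_1$ is pointed. For general $g\in G(\F)$, the point $(g-h)v_1$ is generic in $V_1$, just as $a_1$ is. Hence
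\[ \pi F_1(g),\qquad \pi F_1(g+h'),\qquad \pi F_1(g+h'') \]
are not collinear, and $\pi\circ F_1$ is curved. The argument for $A_3$ is identical, and for $A_2$ we use $-g_j$ in place of $g_j$.

The group $G$ and the maps $F_i$ are defined over a countable algebraically closed field of characteristic zero. Embedding this field in $\C$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Suppose that \eqref{eq:fe} has a solution with all three maps $f_i=(x_i,y_i)$ curved, and choose one with $\dim G$ minimal. We are free to relabel the maps cyclically, to apply a common affine map of determinant one, and to translate the three arguments by elements with sum zero. Note that $\ell\circ f_i$ is non-constant for every non-zero linear form $\ell$.

We start with two observations. The first distinguishes area one from area zero.

\begin{lem}\label{lem:parity}
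The functions $x_1,x_2,x_3$ are not all translates of a single function.
\end{lem}

\begin{proof}
Suppose that $x_i(a)=h(a+e_i)$, and put $Y_i(a)=y_i(a-e_i)$. By \eqref{eq:coord},
\[ Y_1(a)(h(c)-h(b))+Y_2(b)(h(a)-h(c))+Y_3(c)(h(b)-h(a))=1 \]
for $a+b+c=e_1+e_2+e_3$. Each term on the left changes sign under a transposition of the variables. Summing over the six permutations of $a,b,c$ gives $0=6$.
\end{proof}

For the second, let $D$ be a \emph{pole} of $f_1$, that is, a prime divisor of $G$ along which $f_1$ is not regular. At a general point $a\in D$, the map $f_1$ tends to infinity in some direction $v(a)$. Taking the most singular term in \eqref{eq:bracket} shows that
\begin{equation}\label{eq:pole} f_2(b)-f_3(-a-b)\ \text{ is parallel to } v(a) \end{equation}
for general $a\in D$ and $b\in G$. In particular, if $v(a)$ is vertical, then $x_2(b)=x_3(-a-b)$. The cyclic variants hold as well.

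\subsection{Elliptic curves}
Suppose that $G$ is an elliptic curve, with variables $s+t+u=0$. Let $d_i$ be the number of poles of $f_i$, counted with multiplicity. Then $\deg x_i\leq d_i$, with strict inequality exactly when $f_i$ has a pole with vertical direction. We may assume that $d_3$ is the least of the $d_i$, and that $f_3$ has a vertical pole at $u=0$. By \eqref{eq:pole},
\[ X(s):=x_1(s)=x_2(-s). \]

If $f_1$ has a vertical pole $\sigma$, then $x_2(t)=x_3(-\sigma-t)$. Hence $\deg x_2=\deg x_3<d_3\leq d_2$, so $f_2$ has a vertical pole $\tau$, and $x_3(u)=x_1(-\tau-u)$. These three reflection identities make the $x_i$ translates of each other, contrary to Lemma \ref{lem:parity}. The same argument applies starting from $f_2$. Thus neither $f_1$ nor $f_2$ has a vertical pole. It follows that
\[ Y(s):=y_1(s)-y_2(-s) \]
has poles only where $X$ does, and of no greater order.

In a flat local coordinate, write $y_3(u)=\rho u^{-m}+\cdots$ and $x_3(u)=\xi u^{1-m}+\cdots$, where $\rho\neq0$ and $\xi$ may vanish. Substitute $t=-s-u$ in \eqref{eq:coord2} and take the coefficient of $u^{1-m}$. If $m\geq2$, we get $\xi Y+\rho X'=0$, which is impossible at a pole of $X$. If $m=1$, we get $\xi Y+\rho X'-XY=1$, that is,
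\[ Y=\frac{\rho X'-1}{X-\xi}. \]
At a pole of $X$ of order $k$, the right-hand side has residue $-k\rho$. As $Y$ has no other poles, its residues sum to $-\rho\deg X\neq0$. This contradicts the residue theorem.

\subsection{The additive and multiplicative groups}
Now let $G$ be $\C$, with $s+t+u=0$, or $\C^*$, with $stu=1$. Its \emph{ends} are the points of $\mathbb P^1\setminus G$. Fix a general $u$ and let $s\to\infty$. Then $f_1(s)$ and $f_2(t)$ tend to points $\mathbf p,\mathbf q\in\mathbb P^2$ which do not depend on $u$. In homogeneous coordinates $(x,y,z)$, equation \eqref{eq:fe} gives
\[ \det(\mathbf p,\mathbf q,\mathbf r)=z(\mathbf p)z(\mathbf q)z(\mathbf r) \]
for $\mathbf r=(f_3(u),1)$. Since $f_3$ is curved, this holds for all $\mathbf r\in\C^3$. Taking $\mathbf r=\mathbf p$ shows that $z(\mathbf p)z(\mathbf q)=0$, and then $\mathbf p,\mathbf q$ must be the same point at infinity.

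Applying this to all ordered pairs of indices, we find that all three maps have the same limit at all ends. We may take it to be the vertical direction, so that
\[ g_i:=(x_i/y_i,\,1/y_i) \]
tends to zero at the ends. Put $\ell_u(X,Z)=X-x_3(u)Z$ and $\slope(X,Z)=X/Z\in\mathbb P^1$. Dividing \eqref{eq:coord2} by $y_1y_2$, we obtain for fixed $u$
\begin{equation}\label{eq:end} \ell_u\big(g_1(s)-g_2(t)\big)=O\big(|g_1(s)|\,|g_2(t)|\big). \end{equation}
Hence $\ell_u$ annihilates the leading coefficient of $g_1(s)-g_2(t)$, unless the leading terms cancel. As $x_3$ is not constant, no fixed non-zero vector is annihilated by $\ell_u$ for general $u$. The same statements hold for every ordered pair of indices.

Let $G=\C^*$. Write $g_i(s)\sim v_is^{-k_i}$ at $\infty$ and $g_i(s)\sim v_i's^{k_i'}$ at $0$, with non-zero vectors $v_i,v_i'$. The preceding remark forces $k_i=k_j'$ for $i\neq j$, so all six exponents have a common value $k$. Now \eqref{eq:end} gives
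\[ x_3(u)=\slope(u^kv_1-v_2'). \]
Thus $x_3$ is a M\"obius function of $u^k$, with $x_3(\infty)=x_1(\infty)$ and $x_3(0)=x_2(0)$. By symmetry, all the $x_i$ are M\"obius functions of the $k$-th power, with the same values at $0$ and at $\infty$. They are therefore multiplicative translates of each other, contrary to Lemma \ref{lem:parity}.

Let $G=\C$. Write $g_i(s)=v_is^{-k_i}+w_is^{-k_i-1}+\cdots$ at $\infty$, with $v_i\neq0$. This time the leading terms in \eqref{eq:end} must cancel, so $k_i=k$ and $v_i=(-1)^kv_j$ for all $i\neq j$. As there are three indices, $k$ is even and the $v_i$ have a common value $v$. Then
\[ g_1(s)-g_2(-s-u)=(kuv+w_1+w_2)s^{-k-1}+O(|s|^{-k-2}). \]
Since $2k\geq k+2$, we deduce from \eqref{eq:end} that
\begin{equation}\label{eq:mobius} x_3(u)=\slope(uv+w_3^*),\qquad\text{where } w_3^*:=(w_1+w_2)/k. \end{equation}
But also $x_3=\slope g_3$, so $\omega(g_3(u),uv+w_3^*)=0$. The coefficient of $u^{-k}$ gives $\omega(v,w_3^*)=\omega(v,w_3)$. With $\kappa_i=\omega(v,w_i)$, this reads $(k+1)\kappa_3=\kappa_1+\kappa_2+\kappa_3$. By symmetry the $\kappa_i$ are equal, so the vectors $w_i^*$ differ by multiples of $v$. By \eqref{eq:mobius} and its cyclic variants, the $x_i$ are translates of each other. This again contradicts Lemma \ref{lem:parity}.

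\subsection{Groups of higher dimension}
It remains to treat the case $\dim G\geq2$. We identify all tangent spaces of $G$ with its Lie algebra $\mathfrak g$.

\begin{lem}\label{lem:dominant}
All three maps $f_i$ are dominant.
\end{lem}

\begin{proof}
We first show that $f_2$ and $f_3$ cannot both be invariant under a connected closed subgroup $H\neq0$. If they were, the conditions $[p,f_2(b),f_3(-a-b)]=1$, one for each general $b$, would be non-trivial linear equations for $p$ whose coefficients, as functions of $a$, lie in $\C(G/H)$. They have the solution $f_1$, so their solution set is a point or a line defined over $\C(G/H)$. It contains a curved map on $G/H$, namely $f_1$ in the first case and the map supplied by Lemma \ref{lem:section} in the second. This contradicts the minimality of $\dim G$.

Now suppose that some $f_i$ is not dominant. It suffices to show that, after relabelling, $df_2(b)$ and $df_3(c)$ both have rank one and have the same kernel. Indeed, as $b,c$ are independent, this kernel is then a fixed hyperplane $\mathfrak h\subset\mathfrak g$, and both maps are invariant under the Zariski closure of $\exp\mathfrak h$.

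If no $f_i$ is dominant, then $f_3(c)$ lies in the finite intersection of a fixed curve with $L(f_1(a),f_2(b))$. Hence $x_1(a),x_2(b),x_3(c)$ are algebraically dependent, and their differentials are linearly dependent on $\{\xi_1+\xi_2+\xi_3=0\}\subset\mathfrak g^3$. This makes the covectors $dx_1(a),dx_2(b),dx_3(c)$ proportional, as required.

Otherwise we may assume that $f_1$ is dominant and $f_3$ is not. Let $(a,c)$ range over a product of small analytic neighbourhoods of general points, and write $p,q,r$ for the three values in \eqref{eq:fe}. Then $r=\gamma(t)$, where $t=x_3(c)$ and $\gamma$ parametrises an arc of an algebraic curve other than a line. Put $\tau=\gamma'(t)$. Differentiating \eqref{eq:fe} gives the following equality in $\mathfrak g^*$:
\begin{equation}\label{eq:diff} \omega(df_1(a),q-r)=\omega(df_2(b),r-p)=\mu\,dx_3(c),\qquad \mu:=\omega(\tau,p-q). \end{equation}
The map $T_a\colon v\mapsto\omega(df_1(a),v)$ is an isomorphism from $\C^2$ onto a plane $E_a\subset\mathfrak g^*$. In particular the covector \eqref{eq:diff} is non-zero, and we need only show that $f_2$ is not dominant.

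Put $w=T_a^{-1}dx_3(c)$, so that $q-r=\mu w$. Then $\mu\,\omega(p-r,w)=1$ by \eqref{eq:bracket}, while $\mu=\omega(\tau,p-r)-\mu\,\omega(\tau,w)$. Therefore
\begin{equation}\label{eq:N} q=r+\frac{w}{\omega(p-r,w)}\qquad\text{and}\qquad \omega(N(p,t),w)=1, \end{equation}
where $N(p,t):=\omega(\tau,p-r)(p-r)-\tau$. If $dx_3(c)$ depends only on $t$, then for fixed $a$ so does $q$, and $f_2$ is not dominant.

If not, then for every $t$ in some open set there are $c,c'$ with $x_3(c)=x_3(c')=t$ and $dx_3(c)\neq dx_3(c')$. By \eqref{eq:N}, the linear functional $\omega(N(p,t),T_a^{-1}\,\cdot\,)$ on $E_a$ equals $1$ at both covectors. So they form a basis of $E_a$. It follows that $E_a$ is a fixed plane $E$, and that the functional is some $\chi_t\in E^*$ which does not depend on $a$. Thus $\omega(N(p,t),v)=\chi_t(T_av)$. Consequently all the functions
\[ t\mapsto\omega(N(p,t),v) \]
lie in one space of dimension at most two. This holds for all $v$ and an open set of $p$, hence for each homogeneous part of $N$ as a polynomial in $p$.

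The quadratic part is $\omega(\tau,p)p$, so the space is spanned by the two coordinates of $\tau$. The linear part is $-\omega(\tau,p)r-\omega(\tau,r)p$. Taking $v=p$, we see that the space contains $\ell(r)\ell(\tau)$ for every linear form $\ell$. Integrating in $t$, we find that every $\ell^2$ agrees on $\gamma$ with an affine function. Then so does every polynomial, which is absurd for an infinite set.
\end{proof}

\begin{lem}\label{lem:cosets}
There is a connected closed subgroup $H\subset G$ of codimension one such that every pole of every $f_i$ is a coset of $H$.
\end{lem}

\begin{proof}
By dominance, there are regular points $b,c$ of $f_2,f_3$ with $f_2(b)=f_3(c)$. By \eqref{eq:fe}, $f_1$ is not regular at $-b-c$. So $f_1$ has a pole, and likewise $f_2$ and $f_3$ do.

Let $D_1,D_2$ be poles of $f_1,f_2$, and suppose that $D_1+D_2$ is dense in $G$. Then $f_3$ is regular at $-a-b$ for general $(a,b)\in D_1\times D_2$. The homogeneous form of \eqref{eq:fe} shows that the directions of the two poles at $a$ and $b$ agree. They are therefore constant, say vertical. By \eqref{eq:pole} for $D_1$, the function $x_3(-a-b)$ on $D_1\times D_2$ does not depend on $a$. By \eqref{eq:pole} for $D_2$, it does not depend on $b$. So $x_3$ is constant, a contradiction.

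Hence the closure of $D_1+D_2$ is a prime divisor, which equals $a+D_2$ for every $a\in D_1$. The stabiliser $H$ of $D_2$ thus contains $D_1-D_1$. Comparing dimensions, $H$ is connected of codimension one, and $D_1,D_2$ are cosets of $H$. Applying this to all pairs of poles of different maps proves the lemma.
\end{proof}

Let $k_0\subset\C$ be a countable algebraically closed field of definition for $G$, $H$ and the $f_i$. Take a solution of $a_1+a_2+a_3=0$ which is generic over $k_0$. Each $f_i$ is regular on $a_i+H$. By \eqref{eq:fe}, the three sets $f_i(a_i+H)$ are pairwise disjoint. Let $\Gamma_i$ be their closures in $\mathbb P^2$.

\begin{lem}\label{lem:pencil}
The $\Gamma_i$ are three distinct lines through a point $O\in\mathbb P^2(k_0)$.
\end{lem}

\begin{proof}
The set $f_1(a_1+H)$ is not a point, because $f_1$ is dominant and $G/H$ is a curve. It is not dense, because it omits $f_2(a_2)$, which is generic over $k_0(a_1)$. So $\Gamma_1$, and similarly each $\Gamma_i$, is an irreducible curve. It is not defined over $k_0$, as it contains the generic point $f_i(a_i)$ of the plane. The maps $h\mapsto f_i(a_i+h)$ solve \eqref{eq:fe} on $H$, so by minimality one of the curves, say $\Gamma_1$, is a line.

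Let $O\in\Gamma_1\cap\Gamma_2$. By disjointness, $O$ belongs to the finite set $\Gamma_i\setminus f_i(a_i+H)$ for $i=1$ or $i=2$, so it is algebraic over $k_0(a_i)$. Let $j$ be the other of these two indices. Since $a_j$ is generic over $k_0(a_i)$, the point $O$ also lies on the curve obtained from $\Gamma_j$ by replacing $a_j$ with a point $a_j'$ generic over $k_0(a_1,a_2)$. This curve differs from $\Gamma_j$, so $O$ is algebraic over $k_0(a_j,a_j')$ too. By independence, $O$ is a $k_0$-point.

The line $\Gamma_1$ has at most one $k_0$-point, so $\Gamma_1\cap\Gamma_2=\{O\}$. Moreover, $\Gamma_1$ is generic over $k_0(a_2)$ among the lines through $O$. Projection from $O$ is therefore constant on $\Gamma_2$, which means that $\Gamma_2$ is a line through $O$. The same holds for $\Gamma_3$. The lines are distinct because the images are disjoint.
\end{proof}

Suppose first that $O$ is a finite point, which we take to be the origin. Then $f_i(a_i+h_i)=\phi_i(h_i)v_i$ with non-constant regular functions $\phi_i$ on $H$ and fixed vectors $v_i$, where $\omega_{ij}:=\omega(v_i,v_j)\neq0$ for $i\neq j$. Equation \eqref{eq:fe} becomes
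\[ \omega_{12}\phi_1\phi_2+\phi_3(\omega_{23}\phi_2+\omega_{31}\phi_1)=1. \]
The functions $\phi_1,\phi_2$ have independent arguments, and each omits only finitely many values. So $\omega_{12}\phi_1\phi_2=1$ at infinitely many points of the line $\omega_{23}\phi_2+\omega_{31}\phi_1=0$, which is impossible.

Finally, suppose that $O$ is at infinity, say in the vertical direction. Then the $x_i$ are $H$-invariant. Choose $\xi$ in the Lie algebra $\mathfrak h$ of $H$ such that the derivative $\xi y_1$ is non-zero. Differentiating \eqref{eq:coord} gives
\[ (\xi y_1)(x_3-x_2)=(\xi y_2)(x_1-x_3)=(\xi y_3)(x_2-x_1)=:\mu\neq0. \]
Put $z_i=1/(\xi y_i)$ and $e_i=(z_i,x_iz_i)$. Substituting $x_3-x_2=\mu z_1$ and its cyclic variants, we obtain
\begin{equation}\label{eq:last} e_1(a)+e_2(b)+e_3(c)=0,\qquad (y_1z_1+y_2z_2+y_3z_3)\,\omega(e_2,e_3)=z_1z_2z_3. \end{equation}
By the first identity, the differentials $de_i$ all equal one constant linear map $\Lambda\colon\mathfrak g\to\C^2$. For $\eta\in\mathfrak h$ we have $\Lambda\eta=(\eta z_1)(1,x_1)$, and as $x_1$ is not constant, this forces $\Lambda\eta=0$. So $\Lambda$ has rank one.

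Choose a basis $e,e'$ of $\C^2$ with $e$ spanning the image of $\Lambda$. Then $e_i=s_ie+\nu_ie'$, where the $s_i$ differ by constants from one surjective homomorphism $G\to\C$, and the $\nu_i$ are constants with sum zero. No $\nu_i$ vanishes, since no $x_i$ is constant. Consider the set of solutions of $a+b+c=0$ with
\[ s_1(a)/\nu_1=s_2(b)/\nu_2=s_3(c)/\nu_3. \]
Either of these two equations implies the other. The set is a coset of an algebraic subgroup and projects onto each of the three copies of $G$. As $G$ is connected, so does each of its components. At a general point of a component, all the $y_i$ and $z_i$ are finite and the $z_i$ are non-zero, while $\omega(e_2,e_3)=0$. This contradicts the second identity in \eqref{eq:last}, and proves Theorem \ref{thm:rigid}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Two unit triples are \emph{parallel at $r$} if they have the form $(p,q,r)$ and $(p',q',r)$ with $p-q$ parallel to $p'-q'$. Equivalently, $L(p,q)=L(p',q')$. We use the same terminology in the other two positions, and call the resulting equivalence classes \emph{parallel classes}. If two unit triples share a vertex in some position and are not parallel there, then Cramer's rule expresses this vertex as a rational function of the other four points. We first show that large parallel classes are rare.

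\begin{lem}\label{lem:parallel}
There is an absolute constant $0<\varepsilon<1$ with the following property. If $P_1,P_2,P_3$ are in convex position and have at most $n$ points each, then $O(n^{2-\varepsilon})$ unit triples belong to a parallel class of size at least $n^{1-\varepsilon}$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of examples, with $n\to\infty$, in which $n^{2-o(1)}$ unit triples lie in classes of size $n^{1-o(1)}$. We may assume that these are classes in the third position. Each is specified by a point $r\in P_3$ and a line $L$ through it. A line contains at most two points of $P_3$, so at the cost of half the triples we may keep only one class for each line. Each $r$ lies in at most $2n$ unit triples, hence in $n^{o(1)}$ of these classes.

Rotate the plane so that none of the lines is vertical, and record the line $y=\alpha x+\beta$ as $(\alpha,\beta)$. Let $A_3$ be the set of these pairs, with $\iota_3$ sending a line to its point $r$. Let $A_1=P_1$ and $A_2=P_2$, and let $\cF$ consist of the triples $(p,q,L(p,q))$ arising from the retained classes. The pair $(\alpha,\beta)$ is a rational function of $p,q$. Conversely,
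\[ p=q+\frac{(1,\alpha)}{\omega((0,\beta)-q,\,(1,\alpha))}, \]
and there is a similar formula for $q$. So this is an ordered system, with $A_1,A_2$ pointed. On $\cF$ we have
\[ [p,q,(0,\beta)]=[p,q,(1,\alpha+\beta)]=1. \]

Proposition \ref{prop:group} gives a group $G$, curved maps $f_1,f_2$, and rational functions $\alpha,\beta$ on $G$ satisfying these two equations for $a+b+c=0$. In particular $f_1(a)-f_2(b)$ is parallel to $(1,\alpha(c))$. As $f_1$ is curved, $\alpha$ is not constant. By Lemma \ref{lem:section}, some map $f_3=(0,\beta)+h(1,\alpha)$ is curved. Then $f_1,f_2,f_3$ satisfy \eqref{eq:fe}, contrary to Theorem \ref{thm:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the theorem fails, there is a sequence of examples with $n\to\infty$ and $U(P_1,P_2,P_3)\geq n^2/K$, where $1\leq K\leq n^{o(1)}$. With $\varepsilon$ as in Lemma \ref{lem:parallel}, put
\[ S=\lceil(K\log n)^{1/\varepsilon}\rceil,\qquad R=S^{\lceil11/\varepsilon\rceil}. \]
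Both are $n^{o(1)}$, and each $S$-cell lies in an $R$-cell.

For $T=S$ and $T=R$, apply Lemma \ref{lem:parallel} to the three blocks of each occupied $T$-cell. Discard the triples which belong to a parallel class with at least $T^{1-\varepsilon}$ members in that cell. By Lemma \ref{lem:cells}, we discard $O(n^2S^{-\varepsilon})=o(n^2/K)$ triples in all.

Call two surviving triples $(p,q,r)$ and $(p',q',r)$ a \emph{lucky pair} if they lie in the same $S$-cell and are not parallel at $r$. For a given $S$-cell and a given $r$, either every survivor belongs to a lucky pair, or all the survivors are parallel at $r$ and there are fewer than $S^{1-\varepsilon}$ of them. So only $O(n^2S^{-\varepsilon})$ survivors have no partner. Choose a partner for each of the others. An $R$-cell contains at most $2R^2$ unit triples, so by Lemma \ref{lem:cells} there are $\gg n^2/(KR^2)$ $R$-cells containing $\gg R^2/K$ of the chosen ordered pairs.

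Fix one of these $R$-cells. Form a bipartite graph by joining $(p,p')$ to $(q,q')$ for each chosen pair $(p,q,r),(p',q',r)$ in the cell. An edge arises from at most two points $r$, and we label it with one of them. The graph has at most $RS$ vertices on each side. It has $\gg R^2/K$ edges, and at most $2R^2$. By two applications of Cauchy--Schwarz, the number of closed walks of length four is
\[ \gg\frac{(R^2/K)^4}{(RS)^4}\geq\frac{R^4}{S^8}. \]

Call such a walk bad if, for two consecutive edges meeting at a vertex $(p,p')$, their first triples are parallel at $p$ or their second triples are parallel at $p'$, or if the same occurs at a vertex $(q,q')$. There are at most $2R^2$ choices for the first of these edges, then $O(R^{1-\varepsilon}S)$ for the second, and at most $RS$ for the remaining vertex. The number of bad walks is therefore
\[ \ll R^{4-\varepsilon}S^2\leq R^4/S^9. \]

Hence some walk is not bad. Write its vertices as $(p_{i0},p_{i1})$ and $(q_{j0},q_{j1})$, and its labels as $r_{ij}$, for $i,j\in\{0,1\}$. Then
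\begin{equation}\label{eq:frame} [p_{ik},q_{jk},r_{ij}]=1\qquad\text{for all } i,j,k\in\{0,1\}. \end{equation}
Each of the twelve points occurs in two of these eight triples, and those two are not parallel at it. Thus each of the quadruples $(p_{ik})$, $(q_{jk})$, $(r_{ij})$ is a fixed rational function of the other two, with non-zero denominators.

Let $A_i\subset\C^8$ be the set of quadruples of points lying in a common $R$-block of $P_i$, and let $\iota_i$ take the first point. Its fibres have size at most $R^3$. Let $\cF$ contain one configuration \eqref{eq:frame} from each of our $n^{2-o(1)}$ cells, listed with $p_{00},q_{00},r_{00}$ first. This is an ordered system in which all three sets are pointed, and $[\pi a,\pi b,\pi c]=1$ on $\cF$. By Proposition \ref{prop:group}, the maps $\pi\circ F_i$ are curved and satisfy \eqref{eq:fe}. This contradicts Theorem \ref{thm:rigid}.
\end{proof}

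\section{Applications to repeated and distinct areas}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:polygon}]
Dilate the vertex set $P$ so that the given area becomes $1/2$. Each triangle of that area then contributes three unit triples to $U(P,P,P)$, so there are $O(n^{2-\delta})$ of them. All $\binom n3$ triangles spanned by $P$ are non-degenerate, and the second claim follows by the pigeonhole principle.
\end{proof}

Since Theorem \ref{thm:main} makes no assumption on the relative position of the three sets, it also applies to sets with few convex layers.

\begin{cor}\label{cor:layers}
Suppose that a set of $n$ points is the union of $k\leq n$ sets in convex position. Then it spans $O(k^{1+\delta}n^{2-\delta})$ triangles of unit area. In particular, $n$ points on a real algebraic curve of degree $d$ containing no line span $O_d(n^{2-\delta})$ triangles of unit area.
\end{cor}

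\begin{proof}
Partition the set into at most $2k$ subsets in convex position, each of size at most $\lceil n/k\rceil$. Dilating and applying Theorem \ref{thm:main} to every triple of subsets gives the bound $O(k^3(n/k)^{2-\delta})$.

For the second statement, cut the curve at its singular points, inflection points and points with vertical tangent. This leaves $O_d(1)$ points and $O_d(1)$ graphs of strictly convex or strictly concave functions. Any finite subset of such a graph is in convex position.
\end{proof}

\end{document}
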